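\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Hefetz--Krivelevich theorem on colouring from random lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each vertex of an $n$-vertex graph $G$ with maximum degree $\Delta$ receive, independently, a uniformly random list of $k$ colours out of $m$. Hefetz and Krivelevich proved that if $k \geq 3$ is fixed, $m \gg n^{1/k^2} \Delta^{1/k}$ and $m \geq 3k^2 \Delta$, then $G$ can asymptotically almost surely be coloured from these lists, thus settling a conjecture of Casselgren. We give a short proof of this theorem, consisting of a simple criterion for distinct representatives and a single union bound. The proof works for every $k \geq 1$ and bounds the probability of failure by $O_k(n \Delta^k m^{-k^2})$. A variant of it improves their bound for graphs with forbidden subgraphs.
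\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $\mathcal{L} = \{L(v) : v \in V(G)\}$ be a family of sets of colours, called \emph{lists}. Following Vizing~\cite{Vizing} and Erd\H{o}s, Rubin and Taylor~\cite{ERT}, we call $G$ \emph{$\mathcal{L}$-colourable} if every vertex can be given a colour from its list so that adjacent vertices get different colours. When the lists are independent and uniformly distributed $k$-subsets of $\{1, \ldots, m\}$, we call $\mathcal{L}$ a \emph{random $(k,m)$-list-assignment}. If a colouring from such lists exists with probability tending to $1$ as $n = |V(G)|$ grows, then $G$ is asymptotically almost surely (a.a.s.) \emph{$(k,m)$-colourable}.

This model is due to Krivelevich and Nachmias~\cite{KN}, who located the threshold for the $r$th power of a cycle, with $r \geq k$ fixed, at $m = n^{1/k^2}$. It also underlies the palette sparsification theorem of Assadi, Chen and Khanna~\cite{ACK}, in which the lists have logarithmic size; see~\cite{CE} for recent work on hypergraphs. Casselgren~\cite{Casselgren2, Casselgren3} showed that $m \gg n^{1/k^2}$ colours suffice for all graphs of bounded degree. For graphs with arbitrary maximum degree $\Delta$, he conjectured in~\cite{Casselgren4} that it is enough to have $m \gg n^{1/k^2} \Delta^{1/k}$ and $m \gg \Delta$. He verified this for $k = 2$, and for every $k$ when $\Delta$ is at most a small power of $n$. Hefetz and Krivelevich then proved the conjecture in the following stronger form.

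\begin{theorem} [\cite{HK}, Theorem 1] \label{th::HK}
Fix an integer $k \geq 3$. An $n$-vertex graph with maximum degree $\Delta = \Delta(n)$ is a.a.s. $(k,m)$-colourable whenever $m \gg n^{1/k^2} \Delta^{1/k}$ and $m \geq 3k^2 \Delta$.
\end{theorem}

Our aim is to give a simpler proof of Theorem~\ref{th::HK}. It yields the following non-asymptotic statement, in which $k = 1$ and $k = 2$ need no separate treatment.

\begin{thm} \label{th::main}
For every integer $k \geq 1$ there is a constant $C = C(k)$ with the following property. If $G$ is an $n$-vertex graph with maximum degree $\Delta$ and $\mathcal{L}$ is a random $(k,m)$-list-assignment with $m \geq 3k^2 \Delta$, then
$$
\mathbb{P}(G \textrm{ is not } \mathcal{L}\textrm{-colourable}) \leq C \, \frac{n \Delta^k}{m^{k^2}}.
$$
\end{thm}

The right-hand side tends to zero precisely when $m \gg n^{1/k^2} \Delta^{1/k}$, so Theorem~\ref{th::HK} follows.

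\begin{remark} \label{rem::comparison}
The only earlier proof of Theorem~\ref{th::HK} known to us is the one in~\cite{HK}. From it we take the graph of dangerous edges (the conflict graph of~\cite{ACK}), the exposure of lists along the trees of that graph, and the idea of using Hall's theorem. That proof has four steps. A first union bound shows that the dangerous components a.a.s. have $O(\log n)$ vertices. Three structural properties of minimal non-colourable subgraphs, together with a double count, then limit the number of colours on such a subgraph. A second union bound runs over these subgraphs and their sets of colours. Finally, a technical estimate, which relies on the first step and on $k \geq 3$, shows that the resulting sum is dominated by its first term.

The new observation here is that, in \emph{any} ordering of a non-colourable set of vertices, at least $k$ lists bring no new colour. This obstruction can be seen while the lists are being exposed along a tree, and specifying where it occurs costs only a factor polynomial in the size of the tree. The union bound over trees therefore proves the whole theorem at once, with no logarithmic cut-off, and the other three steps disappear. The argument also explains the bound: the root is chosen in $n$ ways, and each of the $k$ exceptional vertices contributes a factor of order $\Delta/m^k$.
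\end{remark}

Hefetz and Krivelevich also considered graphs containing no member of a given family $\mathcal{H}$. Recall that a graph is \emph{$k$-choosable} if it is colourable from every family of lists of size $k$. Suppose that all $\mathcal{H}$-free graphs on at most $g$ vertices are $k$-choosable, where $g \geq k \geq 3$ are fixed. By~\cite[Theorem 2]{HK}, an $\mathcal{H}$-free graph is then a.a.s. $(k,m)$-colourable if $m \geq 3k^2\Delta$ and $m \gg (n \Delta^g)^{2/(k(g+1))}$. A variant of our argument lowers this exponent.

\begin{thm} \label{th::HFree}
For all integers $g \geq k \geq 2$ there is a constant $C = C(k,g)$ with the following property. Let $G$ be an $n$-vertex graph with maximum degree $\Delta$, all of whose subgraphs on at most $g$ vertices are $k$-choosable. If $\mathcal{L}$ is a random $(k,m)$-list-assignment with $m \geq 3k^2 \Delta$, then
$$
\mathbb{P}(G \textrm{ is not } \mathcal{L}\textrm{-colourable}) \leq C \, \frac{n \Delta^g}{m^{(k-1)g + k}}.
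$$
\end{thm}

\begin{remark} \label{rem::HFree}
Theorem~\ref{th::HFree} replaces the exponent $\frac{2}{k(g+1)}$ by $\frac{1}{(k-1)g+k}$. This is within a factor $\frac{k}{k-1}$ of the exponent $\frac{1}{k(g+1)}$ in the lower bound given in~\cite{HK} for a forbidden clique.
\end{remark}

Section~\ref{sec::main} contains the entire proof of Theorem~\ref{th::main}, and Section~\ref{sec::HFree} adapts it to Theorem~\ref{th::HFree}. We assume throughout that $\Delta \geq 1$, the edgeless case being trivial. The only result we use without proof is Hall's theorem~\cite{Hall}: one can choose distinct elements, one from each of the finite sets $L_0, \ldots, L_t$, if and only if $|\bigcup_{i \in I} L_i| \geq |I|$ for every non-empty $I \subseteq \{0, \ldots, t\}$.

\section{Proof of our main result} \label{sec::main}

We begin with some terminology and two short lemmas. As in~\cite{HK}, an edge of $G$ is \emph{dangerous} if the lists of its endpoints intersect, and $B$ denotes the graph on $V(G)$ formed by these edges. In a sequence of sets $L_0, \ldots, L_t$, call the term $L_i$ \emph{stale} if $L_i \subseteq L_0 \cup \cdots \cup L_{i-1}$.

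\begin{lemma} \label{lem::stale}
If fewer than $k$ terms of a sequence $L_0, \ldots, L_t$ of $k$-element sets are stale, then one can choose distinct elements, one from each term.
\end{lemma}

\begin{proof}
Given a non-empty $I \subseteq \{0, \ldots, t\}$, form the union of the sets $L_i$, $i \in I$, by adding them in order. The first contributes $k$ elements, and each later one which is not stale contributes at least one more. The union thus has at least $k + (|I| - 1) - (k-1) = |I|$ elements, and Hall's theorem applies.
\end{proof}

The second lemma is standard (see~\cite[Lemma 2]{BFM}); we recall a proof for completeness.

\begin{lemma} \label{lem::trees}
For every $t \geq 1$, the graph $G$ has at most $n (e\Delta)^t$ subtrees with $t$ edges.
\end{lemma}

\begin{proof}
Number the neighbours of each vertex of $G$. Given a subtree, pick a root and list the vertices as $v_0, \ldots, v_t$ in breadth-first order, taking the children of each vertex according to their numbers. The search can be replayed from $v_0$ and the set of the $t$ pairs $(i,j) \in \{0, \ldots, t-1\} \times \{1, \ldots, \Delta\}$ for which the $j$th neighbour of $v_i$ is a child of $v_i$. Hence there are at most $n \binom{t\Delta}{t} \leq n(e\Delta)^t$ subtrees.
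\end{proof}

For every subtree $T$ of $G$ we fix, before the lists are drawn, one such ordering $v_0, \ldots, v_t$. All that matters is that each vertex other than $v_0$ comes after its parent.

\begin{proof} [Proof of Theorem~\ref{th::main}]
Call a subtree $T$ \emph{bad} if all of its edges are dangerous and at least $k$ terms of $L(v_0), \ldots, L(v_t)$ are stale. Since $L(v_0)$ is never stale, this forces $t \geq k$. Suppose that no subtree is bad. Applying Lemma~\ref{lem::stale} to a spanning tree of each component of $B$, we can colour all vertices from their lists so that no colour is repeated within a component. Adjacent vertices in different components have disjoint lists, so this is a proper colouring of $G$.

Now fix a subtree $T$ with $t \geq k$ edges and expose its lists in order. For $i \geq 1$, the lists preceding $L(v_i)$ contain at most $kt$ colours in total. Conditionally on these lists,
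\begin{itemize}
\item $L(v_i)$ is stale with probability at most $(kt/m)^k$, since $\binom{s}{k}/\binom{m}{k} \leq (s/m)^k$ for $0 \leq s \leq m$;
\item $L(v_i)$ meets the list of the parent of $v_i$ with probability at most $k^2/m$, since it contains any given colour with probability $k/m$.
\end{itemize}
There are at most $t^k$ ways to choose $k$ indices in $\{1, \ldots, t\}$ whose lists are to be stale. Using the first bound at these indices and the second at the other $t-k$, we get
$$
\mathbb{P}(T \textrm{ is bad}) \leq t^k \left(\frac{kt}{m}\right)^{k^2} \left(\frac{k^2}{m}\right)^{t-k}.
$$
By Lemma~\ref{lem::trees} and the assumption $m \geq 3k^2\Delta$, the probability that some subtree is bad is at most
$$
\sum_{t \geq k} n (e\Delta)^t \, t^k \left(\frac{kt}{m}\right)^{k^2} \left(\frac{k^2}{m}\right)^{t-k}
\leq \frac{n \Delta^k}{m^{k^2}} \sum_{t \geq k} (et)^k (kt)^{k^2} \left(\frac{e}{3}\right)^{t-k}.
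$$
The last series depends only on $k$, and it converges because $e < 3$.
\end{proof}

\begin{remark} \label{rem::algorithm}
Even Hall's theorem can be avoided, as the elements in Lemma~\ref{lem::stale} can be found greedily. Write $S_i = L_0 \cup \cdots \cup L_i$ and $S_{-1} = \emptyset$. For $i = t, t-1, \ldots, 0$, pick an unused element of $L_i$, outside $S_{i-1}$ if possible. Let $a_i$ count the elements of $S_i$ used before step $i$, so that $a_t = 0$ and $a_{i-1} \leq a_i + 1$. If $L_i$ is not stale, then $a_{i-1} \leq a_i$, since either the new pick or one of the $a_i$ earlier picks lies outside $S_{i-1}$. Thus $a_i < k$ throughout, and the procedure never gets stuck. In the absence of bad subtrees, $G$ is therefore coloured by a breadth-first search of $B$ followed by one backward pass.
\end{remark}

\section{Colouring $\mathcal{H}$-free graphs} \label{sec::HFree}

To prove Theorem~\ref{th::HFree} we count repeated colours instead of stale lists. For $X \subseteq V(G)$ write $L(X) = \bigcup_{v \in X} L(v)$. The role of Lemma~\ref{lem::stale} is played by the following form of the Small Pot Lemma of Kierstead~\cite{Kierstead} and of Reed and Sudakov~\cite{RS}.

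\begin{lemma} \label{lem::pot}
If $U \subseteq V(G)$ is inclusion-minimal such that $G[U]$ is not $\mathcal{L}$-colourable, then $|L(U)| < |U|$.
\end{lemma}

\begin{proof}
By Hall's theorem, some $X \subseteq U$ satisfies $|L(X)| < |X|$. Take a maximal such $X$ and suppose that $X \neq U$. Every non-empty $Y \subseteq U \setminus X$ satisfies $|L(Y) \setminus L(X)| = |L(X \cup Y)| - |L(X)| > |Y|$. Hence, by Hall's theorem again, the vertices of $U \setminus X$ can be given distinct colours from their lists, all outside $L(X)$. As $G[X]$ is $\mathcal{L}$-colourable by minimality, so is $G[U]$, a contradiction.
\end{proof}

\begin{proof} [Proof of Theorem~\ref{th::HFree}]
Put $r = (k-2)g + k$. Suppose that $G$ is not $\mathcal{L}$-colourable and let $U$ be as in Lemma~\ref{lem::pot}. Then $t := |U| - 1 \geq g$ by the hypothesis on $G$. Moreover, $B[U]$ is connected, as otherwise its components could be coloured separately. Let $T$ be a spanning tree of $B[U]$, with its fixed ordering $v_0, \ldots, v_t$. For $i \geq 1$, let $1 + s_i$ be the number of colours of $L(v_i)$ that appear in earlier lists; here $s_i \geq 0$ because the edges of $T$ are dangerous. By Lemma~\ref{lem::pot},
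$$
k + \sum_{i=1}^t (k - 1 - s_i) = |L(U)| \leq t,
$$
so $\sum_i s_i \geq (k-2)t + k \geq r$. Consequently, there are non-negative integers $r_1, \ldots, r_t$ with sum $r$ such that, for every $i \geq 1$, the list $L(v_i)$ contains a colour from the list of the parent of $v_i$ and $r_i$ further colours from earlier lists.

For a fixed subtree with $t$ edges there are at most $t^r$ such sequences. Fix one and expose the lists in order. A random list contains $j$ given colours with probability at most $(k/m)^j$. The requirement on $L(v_i)$ thus holds with conditional probability at most
$$
k (kt)^{r_i} \left(\frac{k}{m}\right)^{1 + r_i} = \frac{k^2}{m} \left(\frac{k^2 t}{m}\right)^{r_i}.
$$
By Lemma~\ref{lem::trees} and the assumption $m \geq 3k^2\Delta$, the probability that $G$ is not $\mathcal{L}$-colourable is at most
$$
\sum_{t \geq g} n (e\Delta)^t \, t^r \left(\frac{k^2}{m}\right)^t \left(\frac{k^2 t}{m}\right)^r
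\leq \frac{n \Delta^g}{m^{g + r}} \sum_{t \geq g} (ek^2)^g (kt)^{2r} \left(\frac{e}{3}\right)^{t-g}.
$$
The last series converges and depends only on $k$ and $g$, and $g + r = (k-1)g + k$.
\end{proof}

\end{document}
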